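\documentclass{amsart}
\usepackage{geometry,amssymb}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[prop]{Fact}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\newtheorem*{convention}{Convention}
\newcommand{\bG}{\mathbf G}\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}
\newcommand{\bN}{\mathbf N}\newcommand{\bL}{\mathbf L}\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}\newcommand{\bR}{\mathbf R}\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}\newcommand{\bW}{\mathbf W}
\newcommand{\Ga}{\mathbb G_a}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\End}{End}

\title{Homomorphic images of algebraic groups over arbitrary local fields}
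\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which algebraic groups over a local field of any characteristic are minimal, and which have closed image under every continuous homomorphism. In characteristic zero we also describe the closure of every homomorphic image, and we show that this description fails over each local field of positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a local field and $\bG$ an algebraic $k$-group. We consider $G=\bG(k)$ with its locally compact analytic topology, and ask what the images of $G$ in other topological groups can look like.

\begin{convention}
Group topologies are Hausdorff. Algebraic groups are smooth, of finite type and defined over $k$, but need not be affine or connected. We assume that $G$ is Zariski dense in $\bG$, and we write $G^\circ=\bG^\circ(k)$. This loses nothing: in any group scheme of finite type over $k$, the Zariski closure of the $k$-points is a smooth subgroup with the same $k$-points.
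\end{convention}

A topological group is \emph{minimal} if it has no strictly weaker group topology. Bader and Leibtag \cite[Theorem A]{BL} proved that if $k$ has characteristic zero and $\bG$ is connected and affine, then $G$ is minimal exactly when its center is compact. They suggested that the assumption on the characteristic might be removable, perhaps in all cases. We remove all three assumptions, and we find all the weaker topologies when $\bG$ is connected.

\begin{mthm}\label{A}
Let $\bG$ be an algebraic group over a local field of any characteristic.
\begin{enumerate}
\item The group $G$ is minimal if and only if $Z(G^\circ)$ is compact.
\item If $\bG$ is connected, restriction is a bijection from the weaker group topologies on $G$ to the weaker group topologies on $Z(G)$. Each of them induces the usual topology on $G/Z(G)$.
\end{enumerate}
\end{mthm}

Following \cite{BL}, a group is \emph{sealed} if all of its continuous homomorphisms to topological groups have closed image. The sealed groups are characterized in \cite[Theorem B]{BL} under the same three assumptions. The general criterion is as follows.

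\begin{mthm}\label{B}
Let $\bG$ be an algebraic group over a local field of any characteristic, and let $\bU$ be the largest split unipotent normal subgroup of $\bG^\circ$. The following are equivalent.
\begin{enumerate}
\item The group $G$ is sealed.
\item $Z(G^\circ/N)$ is compact for every closed normal subgroup $N$ of $G^\circ$.
\item $Z(G^\circ/N)$ is compact whenever $N=\bN(k)$ for a split unipotent normal subgroup $\bN$ of $\bG$.
\item $\bG^\circ/\bU$ has no non-trivial central split torus, and the trivial representation of $\bG^\circ$ is not a composition factor of $\Lie(\bU)$.
\end{enumerate}
\end{mthm}

These results suggest a stronger statement, valid without any compactness assumption: an image of $G$ can fail to be closed only along its center. We decide for which local fields this is true.

\begin{mthm}\label{C}
Let $\bG$ be connected and let $f\colon G\to H$ be a continuous homomorphism with dense image. If $k$ has characteristic zero, or if $f$ is injective, then
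\[H=f(G)\cdot\overline{Z(f(G))}.\]
Thus $f(G)$ is normal in $H$ with abelian quotient, and $f$ is onto if and only if $Z(f(G))$ is closed in $H$. In characteristic zero, a quotient of $G$ by a closed normal subgroup is minimal if and only if its center is compact.
\end{mthm}

\begin{mthm}\label{D}
Over every local field of positive characteristic there are connected two-step unipotent groups $\bG$ and $\bG'$ such that
\begin{enumerate}
\item some continuous homomorphic image of $G$ is not normal in its closure;
\item some quotient of $G'$ by a closed normal subgroup has compact center and is not minimal.
\end{enumerate}
\end{mthm}

\subsection{Previous literature}
For connected Lie groups with closed adjoint group, the role of the center in dense embeddings goes back to van Est \cite{vE}, Omori \cite{Om} and Goto \cite{Go}. Mayer \cite{May} proved the analogue of the equivalence (1)$\Leftrightarrow$(2) of Theorem~\ref{B} for connected locally compact groups. The closest work to ours is \cite{BL}.

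In positive characteristic, semisimple groups were treated by Bader and Gelander \cite{BG}, and again in \cite{BL}. Megrelishvili and Shlossberg proved that the upper triangular subgroup of $\mathrm{SL}_n(k)$ is minimal in characteristic other than $2$ \cite{MS1}. They also proved the last assertion of Theorem~\ref{A}(2) for $\mathrm{GL}_n(k)$ \cite[Theorem 5.9]{MS2}.

Leibtag \cite{Le} showed that connected affine groups in characteristic zero are \emph{compactification-centric}: $s\varphi(G)=\varphi(G)s$ for every compact semitopological semigroup compactification $\varphi\colon G\to S$ and every $s\in S$. This implies the normality assertion of Theorem~\ref{C} for such groups when $H$ is locally compact. Remark~\ref{centric} shows that his theorem fails in positive characteristic.

Several ideas below are borrowed. Rescaling a divergent family to obtain a polynomial limit is familiar from the work of Margulis and Ratner on unipotent flows, and a linear version appears in \cite{Le}. Proposition~\ref{linear} adapts the argument with moderated sets of scalars from \cite[\S5]{BL}, with a new source of scalars. Proposition~\ref{qr} combines the Cartan decomposition with the Mautner phenomenon, as in \cite{BG}.

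\subsection{A note on the hypotheses}
In characteristic zero, condition (4) of Theorem~\ref{B} says that a Levi subgroup has anisotropic center and no non-zero invariant vector in $\Lie(\bU)$. This is the criterion of \cite{BL}. In positive characteristic that formulation is false even when a Levi subgroup exists, and the word ``split'' cannot be omitted from (3) or from the definition of $\bU$. See Example~\ref{ex}.

\subsection{Description of the paper}
Section~\ref{baby} illustrates the method, and Section~\ref{prelim} lists the results we quote. In Section~\ref{resc} we rescale the commutator map. This argument needs neither a Levi decomposition nor a linear structure on the unipotent radical, and it yields Theorem~\ref{A} in Section~\ref{min}. In Section~\ref{rigid} we use central polynomials to produce scalars in the group ring. Theorem~\ref{B} follows in Section~\ref{sealed}. Theorems~\ref{C} and~\ref{D} are proved in Sections~\ref{closure} and~\ref{pos}.

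\section{Baby case}\label{baby}
Let $k$ have characteristic $p$, and let $G$ be the group of maps $y\mapsto s^py+b$ of $k$, written as pairs $(s,b)\in k^*\times k$. Suppose that $g_i=(s_i,b_i)$ tends to $e$ in a weaker group topology $\omega$, while $|b_i|\to\infty$. With $[g,h]=ghg^{-1}h^{-1}$ we have
\[[g_i,(1+x,0)]=(1,-x^pb_i).\]
Choose $r_i\to0$ so that $r_i^pb_i\to c\ne0$ along a subnet. The commutators $[g_i,(1+r_ix,0)]$ tend to $e$ in $\omega$, and to $(1,-x^pc)$ analytically. As $\omega$ is Hausdorff, this is absurd. The identity $[g_i,(1,x)]=(1,(s_i^p-1)x)$, applied to $g_i^{\pm1}$, similarly excludes $|s_i|\to\infty$ and $s_i\to0$. Hence some $\omega$-neighborhood of $e$ is relatively compact, which forces $\omega$ to be the analytic topology.

The first commutator has no linear term in $x$, so the Lie algebra does not detect the divergence. In general we must work with higher order terms, and the limit is a polynomial curve that need not be a subgroup.

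\section{Preliminaries}\label{prelim}
\subsection{Algebraic groups over local fields}
Boldface letters denote algebraic groups, and the corresponding italic letters denote their $k$-points. We fix $\pi\in k$ with $0<|\pi|<1$. If $\bG$ is connected, every non-empty open subset of $G$ is Zariski dense. In this case the derived group $\mathcal D\bG$ is affine, by Chevalley's theorem over $\bar k$.

\begin{fact}\label{closed}
A homomorphism $\bG\to\mathbf H$ maps $G$ onto a closed subgroup of $H$, and is open onto this image.
\end{fact}
This is classical in characteristic zero. In general the image is locally closed by \cite[Theorem 1.2]{GGM}, hence closed, and the open mapping theorem applies.

A unipotent group is \emph{split} if it is an iterated extension of copies of $\Ga$. For the next fact see \cite[Appendix B]{CGP} and, for (c), \cite[VI.1]{Oe}.

\begin{fact}\label{unip}
\begin{enumerate}
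\item[(a)] Images and extensions of split unipotent groups are split. A unipotent group generated by images of morphisms $\A^n\to\bG$ through $e$ is split. In particular this holds for the derived group of a split unipotent group, and for a unipotent group generated by split subgroups.
\item[(b)] If $\bN\lhd\bG$ is split unipotent, then $G/N=(\bG/\bN)(k)$.
\item[(c)] A connected unipotent group with no non-trivial split subgroup has a compact group of $k$-points.
\item[(d)] A commutative unipotent group embeds in some $\Ga^n$, provided that it is killed by $p$ when $k$ has characteristic $p>0$.
\end{enumerate}
\end{fact}

A connected affine group is \emph{quasi-reductive} if it has no non-trivial split unipotent normal subgroup.

\begin{fact}\label{roots}
Let $\bL$ be quasi-reductive, $\bS$ a maximal split torus, and $\Phi$ the set of non-zero weights of $\bS$ in $\Lie(\bL)$.
\begin{enumerate}
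\item[(a)] $\Phi$ is a root system in its span. Each $\alpha\in\Phi$ has a non-trivial split unipotent root group $\bU_\alpha$, normalized by $\bS$, whose weights are positive multiples of $\alpha$. The set $U_{-\alpha}U_\alpha U_{-\alpha}$ contains an element $n_\alpha$ which normalizes $\bS$, conjugates $U_\alpha$ to $U_{-\alpha}$, and acts on cocharacters by the reflection $\lambda\mapsto\lambda-\langle\alpha,\lambda\rangle\alpha^\vee$.
\item[(b)] There is a compact set $\Omega\subset L$ with $L=\Omega S\Omega$.
\end{enumerate}
\end{fact}
Part (a) is in \cite[\S C.2]{CGP}. Part (b) is the Cartan decomposition, together with the compactness of $Z_L(S)/S$. It is classical for Archimedean $k$, and otherwise is due to Solleveld \cite[\S3, Theorem 3.14]{So}.

\subsection{Closed and non-closed images}
We say that $X\subset G$ is \emph{bounded modulo} a subgroup $A$ if $X\subset\Omega A$ for some compact $\Omega$.

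\begin{lemma}\label{bounded}
Let $f\colon G\to H$ be a continuous homomorphism of topological groups. If $f^{-1}(O)$ is bounded modulo $A$ for some identity neighborhood $O\subset H$, then $\overline{f(G)}=f(G)\overline{f(A)}$.
\end{lemma}
\begin{proof}
Take $O$ open and $f^{-1}(O)\subset\Omega A$. The set $f(\Omega)\overline{f(A)}$ is closed and contains $O\cap f(G)$, so it contains $O\cap\overline{f(G)}$. Finally, $\overline{f(G)}=f(G)\,(O\cap\overline{f(G)})$.
\end{proof}

The next lemma is a variant of the standard argument for central subgroups, see \cite[\S4.2]{BL}.

\begin{lemma}\label{bohr}
Let $Q$ be a second countable locally compact group and $Q_0$ an open normal subgroup of finite index. If $A=Z(Q_0)$ is not compact, then $Q$ is neither minimal nor sealed.
\end{lemma}
\begin{proof}
Let $\beta\colon A\to bA$ be the Bohr compactification. It is injective, and by the open mapping theorem it is not onto. The group $Q$ acts on $A$, and so on $bA$, through the finite group $Q/Q_0$. The subgroup $\Delta=\{(\beta(a)^{-1},a):a\in A\}$ of $bA\rtimes Q$ is closed and normal. The map $Q\to(bA\rtimes Q)/\Delta$ is continuous and injective with dense image, and its image misses the points of $bA\setminus\beta(A)$. So the image is not closed. Since locally compact subgroups are closed, the map is not a topological embedding.
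\end{proof}

\section{Rescaling of commutators}\label{resc}

\begin{lemma}\label{rescale}
Let $\mathcal E$ be a finite-dimensional space of analytic maps from a neighborhood of $0\in k^d$ to $k^n$, vanishing at $0$ and regarded as germs. Let $\phi_i\to\infty$ be a net in $\mathcal E$. After passing to a subnet, there are $r_i\to0$ in $k^*$ and a non-zero polynomial map $P\colon k^d\to k^n$ with $P(0)=0$ such that $\phi_i(r_ix)\to P(x)$ for all $x\in k^d$.
\end{lemma}
\begin{proof}
Use maximum norms on $k^d$ and $k^n$. Write $\phi=\sum_{m\ge1}\phi^{(m)}$ with $\phi^{(m)}$ homogeneous of degree $m$, and let $|\phi^{(m)}|$ be the sum of the norms of its coefficients. After rescaling the variable, we may assume that each $\phi\in\mathcal E$ is given by its series on the closed unit ball, and that $\|\phi\|=\sum_m|\phi^{(m)}|$ is finite. As $\dim\mathcal E<\infty$, truncation at some degree $\nu$ is injective on $\mathcal E$. Hence $\|\phi\|\le c\max_{m\le\nu}|\phi^{(m)}|$ for a constant $c$.

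Put $\mu_i(r)=\max_{1\le m\le\nu}|r|^m|\phi_i^{(m)}|$, and let $r_i$ be the first of $1,\pi,\pi^2,\dots$ with $\mu_i(r_i)\le1$. Then $|r_i|^\nu\|\phi_i\|\le c$, so $r_i\to0$. Eventually $r_i\neq1$, and then
\[1\ge\mu_i(r_i)\ge|\pi|^\nu\mu_i(r_i/\pi)>|\pi|^\nu.\]
Thus the polynomials $\sum_{m\le\nu}\phi_i^{(m)}(r_ix)$ lie in a compact set not containing $0$, and a subnet converges to some $P\ne0$. For fixed $x$, the remaining terms eventually have norm at most
$\|\phi_i\|\,\|r_ix\|^{\nu+1}\le c\,|r_i|\,\|x\|^{\nu+1}$, which tends to $0$.
\end{proof}

\begin{prop}\label{key}
Let $\bG$ be connected and $f\colon G\to H$ a continuous homomorphism. At least one of the following holds.
\begin{enumerate}
\item[(a)] $f^{-1}(O)$ is bounded modulo $Z(G)$ for some identity neighborhood $O\subset H$.
\item[(b)] There is a non-constant morphism $\gamma\colon\A^1\to\mathcal D\bG$ with $\gamma(0)=e$ and $\gamma(k)\subset\ker f$.
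\end{enumerate}
\end{prop}
\begin{proof}
Embed $\bD=\mathcal D\bG$ as a closed subvariety of $\A^n$, sending $e$ to $0$. Let $\theta$ be an analytic chart from a neighborhood of $0\in k^d$ to $G$ with $\theta(0)=e$, and put
\[\phi_g(x)=[g,\theta(x)]\in k^n.\]
Since $\mathcal O(\bG\times\bG)=\mathcal O(\bG)\otimes\mathcal O(\bG)$, the maps $\phi_g$, $g\in G$, span a finite-dimensional space $\mathcal E$. We claim that for each $R$ the set
\[X_R=\{g\in G:\|\phi_g\|\le R,\ \|\phi_{g^{-1}}\|\le R\}\]
is bounded modulo $Z(G)$.

Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{\bG,e}$, and let $\rho_m$ be the algebraic representation of $\bG$ on $\mathcal O_{\bG,e}/\mathfrak m^{m+1}$ given by conjugation. The kernels of the $\rho_m$ form a decreasing chain, which stabilizes. An element of $G$ lying in all of them acts trivially on $\mathcal O_{\bG,e}$ by Krull's theorem, and so is central in $\bG$. Conversely $Z(G)$ is central in $\bG$ by density. Fix $m$ such that $G\cap\ker\rho_m=Z(G)$.

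As $D$ is a submanifold of $k^n$, the germ $(y,x)\mapsto\theta^{-1}(y\,\theta(x))$ on $D\times k^d$ extends to an analytic germ $\Psi$ at the origin of $k^n\times k^d$. We have
\[\theta^{-1}(g\,\theta(x)g^{-1})=\Psi(\phi_g(x),x),\qquad\phi_g(0)=0.\]
So the Taylor coefficients of conjugation by $g$ are fixed polynomials in those of $\phi_g$. Therefore $\rho_m(g)$ and $\rho_m(g)^{-1}$ are bounded on $X_R$, that is, $\rho_m(X_R)$ is relatively compact in the general linear group. The claim follows from Fact~\ref{closed}.

Suppose that (a) fails. Then no $f^{-1}(O)$ is contained in any $X_R$. Replacing elements by their inverses where necessary, we obtain a net $g_i$ with $f(g_i)\to e$ and $\|\phi_{g_i}\|\to\infty$. Lemma~\ref{rescale} gives $r_i\to0$ and $P\neq0$ such that, along a subnet,
\[[g_i,\theta(r_ix)]\longrightarrow P(x)\qquad(x\in k^d).\]
Since $D$ is closed in $k^n$, we have $P(x)\in D$ and the convergence takes place in $G$. On the other hand $[f(g_i),f(\theta(r_ix))]\to e$. Hence $P(k^d)\subset\ker f$. Restricting $P$ to a suitable line through $0$ gives (b).
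\end{proof}

\section{Minimal algebraic groups}\label{min}

\begin{proof}[Proof of Theorem~\ref{A}]
We begin with (2). Put $Z=Z(G)$ and let $\omega$ be a weaker group topology on $G$. We show that the sets $OB$ form a basis of $\omega$-neighborhoods of $e$, where $O$ is an analytic identity neighborhood in $G$ and $B$ is an $\omega$-identity neighborhood in $Z$.

Every $\omega$-neighborhood of $e$ contains such a set. Conversely, suppose that $g_i\to e$ in $\omega$ and $g_i\notin OB$ for all $i$. The identity map $G\to(G,\omega)$ is injective, so it satisfies Proposition~\ref{key}(a). Passing to a subnet, we may write $g_i=c_iz_i$ with $z_i\in Z$ and $c_i\to c$ analytically. Then $z_i\to c^{-1}$ in $\omega$. The center is $\omega$-closed, so $c\in Z$. Thus $g_i=(c_ic^{-1})(cz_i)\in OB$ eventually, a contradiction.

It follows that $\omega$ is determined by its restriction to $Z$, and that it induces the usual topology on $G/Z$. Now let $\tau$ be any weaker group topology on $Z$. The multiplication map $G\times(Z,\tau)\to G$ is a homomorphism with closed kernel $\{(z^{-1},z)\}$. The quotient topology is a weaker group topology on $G$. It restricts to $\tau$, because $OB\cap Z=(O\cap Z)B$. This proves (2).

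If $Z(G^\circ)$ is compact, then $G^\circ$ is minimal by (2). In a weaker topology on $G$, the subgroup $G^\circ$ is then locally compact, hence closed, hence open since it has finite index. So $G$ is minimal. The converse is Lemma~\ref{bohr}.
\end{proof}

\section{Rigidity of irreducible representations}\label{rigid}
In this section $E$ is an irreducible finite-dimensional algebraic $k$-representation of $\bG$ on which $\bG^\circ$ acts non-trivially. The span $\mathcal B$ of $G$ in $\End_k(E)$ is a simple algebra. Its center $K$ is a finite extension of $k$, and we extend the absolute value to it.

We use the following theorem of Razmyslov, see \cite[\S13.5]{MR}. For every $n$ there is a multilinear polynomial $c\in\Z\langle X_1,\dots,X_m\rangle$ whose values on $n\times n$ matrices over any field are scalar and not all zero.

\begin{lemma}\label{scalars}
There are finitely many $n_j\in\Z$ and $a_j,b_j\in G$ such that for every $g\in G^\circ$ the element
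\[z(g)=\sum_jn_j\,a_j(g-1)b_j\in\Z[G]\]
acts on $E$ by a scalar $\zeta(g)\in K$, and the following holds. There are $\delta>0$ and a sequence $g_l\to e$ in $G^\circ$ such that the scalars $\zeta_l=\zeta(g_l)$ satisfy
\[0<|\zeta_l|<1,\qquad\zeta_l\to0,\qquad|\zeta_{l+1}|\ge\delta|\zeta_l|\qquad(l\ge1).\]
\end{lemma}
\begin{proof}
Write $\mathcal B\otimes_K\bar K\cong M_n(\bar K)$ and take $c$ as above. By multilinearity, the values of $c$ on $\mathcal B$ lie in $K$ and are not all zero. The elements $h(g-1)$, with $h\in G$ and $g\in G^\circ$, span a non-zero two-sided ideal of $\mathcal B$, so they span $\mathcal B$. Hence there are $h_1,\dots,h_m\in G$ such that
\[z(g)=c\big(h_1(g-1),h_2,\dots,h_m\big)\]
acts non-trivially for some $g\in G^\circ$. This element has the required form.

The map $\zeta$ is a non-zero regular map from $\bG^\circ$ to the $k$-vector space $K$, and $\zeta(e)=0$. By Zariski density, its analytic germ at $e$ is non-zero. Along a suitable line $t\mapsto g(t)$ in a chart at $e$ we have $\zeta(g(t))=at^\nu+O(t^{\nu+1})$, with $a\neq0$ and $\nu\ge1$. Take $g_l=g(\pi^{l+l_0})$ with $l_0$ large.
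\end{proof}

\begin{prop}\label{linear}
Let $M$ be a closed $G$-invariant subgroup of $E$. Let $G$ act continuously by automorphisms on a topological group $H$. Then every continuous equivariant homomorphism $f\colon M\to H$ has closed image.
\end{prop}
\begin{proof}
Both $M$ and $N=\ker f$ are closed in $E$ and stable under all $\zeta_l$. Let $F\subset K$ be $\mathbb R$, $\Q_p$ or $\F_p((\zeta_1))$, according to the type of $k$. Then $K/F$ is finite, since $K$ is locally compact. Let $N_0$ be the largest $F$-subspace of $E$ contained in $N$. It is stable under all $\zeta_l$, so it is a vector space over the field $K_0=F[\zeta_1,\zeta_2,\dots]$. Fix a $K_0$-norm on $E/N_0$.

We claim that $N/N_0$ is bounded. If $F=\mathbb R$, then $N/N_0$ is discrete and stable under the non-zero scalars $\zeta_l\to0$, so it is zero. Otherwise $N/N_0$ is a closed module over the valuation ring of $F$. If it were unbounded, we could find $v_j\in N/N_0$ and $t_j\to0$ in $F$ with $t_jv_j\to v\ne0$. Then $tv=\lim tt_jv_j\in N/N_0$ for all $t\in F$, contrary to the choice of $N_0$.

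Choose $R$ such that all elements of $N/N_0$ have norm less than $\delta R$, and regard $f$ as a map on the closed subgroup $M/N_0$ of $E/N_0$. By Lemma~\ref{bounded}, it suffices to rule out a net $v_i\in M/N_0$ with $f(v_i)\to e$ and $\|v_i\|\to\infty$. Given such a net, let $l_i$ be least such that $w_i=\zeta_{l_i}v_i$ has norm at most $R$. Eventually $l_i>1$, so $\delta R\le\|w_i\|\le R$.

By Lemma~\ref{scalars}, $f(w_i)$ is a product of a fixed number of factors $(h\cdot f(v_i))^{\pm1}$, where $h$ stays in a fixed compact subset of $G$. Hence $f(w_i)\to e$. A cluster point of $w_i$ therefore lies in $N/N_0$ and has norm at least $\delta R$, a contradiction.
\end{proof}

\section{Sealed algebraic groups}\label{sealed}
\subsection{Minimal split unipotent normal subgroups}
In positive characteristic, an action on a vector group need not be linear. The following substitute is enough for us.

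\begin{lemma}\label{minnormal}
Let $\bV$ be minimal among the non-trivial split unipotent normal subgroups of $\bG$, and suppose that $\bG^\circ$ does not centralize $\bV$.
\begin{enumerate}
\item[(a)] There are an irreducible representation $E$ of $\bG$, non-trivial on $\bG^\circ$, and an equivariant homomorphism $\psi\colon\bV\to E$ whose kernel on $V$ is compact.
\item[(b)] The trivial representation of $\bG^\circ$ is not a composition factor of $\Lie(\bV)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The derived group of $\bV$ is a proper split subgroup which is normal in $\bG$, so it is trivial. In characteristic $p$ the same holds for $p\bV$. Thus $\bV$ embeds in some $\Ga^n$, and $\Z[G]$ acts on $\bV$ by algebraic endomorphisms.

The space $\mathcal A=\operatorname{Hom}(\bV,\Ga)\subset\mathcal O(\bV)$ is a non-zero union of finite-dimensional representations of $\bG$. Choose an irreducible subrepresentation $E^*\subset\mathcal A$. Evaluation gives a non-zero equivariant homomorphism $\psi\colon\bV\to E$.

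The kernel of $\psi$ contains no non-trivial split subgroup, since the $G$-conjugates of such a subgroup would generate a proper split subgroup of $\bV$, normal in $\bG$. Applying Fact~\ref{unip}(c) to the identity component of the Zariski closure of $V\cap\ker\psi$, we see that $V\cap\ker\psi$ is compact. Moreover,
\begin{equation}\label{ann}
\text{every $r\in\Z[G]$ which annihilates $E$ annihilates $\bV$,}
\end{equation}
because $r(\bV)$ is a split subgroup of $\ker\psi$. Taking $r=g-1$ shows that $\bG^\circ$ acts non-trivially on $E$. This proves (a).

Let $z=z(g_1)$ be as in Lemma~\ref{scalars}. By \eqref{ann} applied to $gz-zg$, the endomorphism $z$ of $\bV$ commutes with $G$. So $z(\bV)$ is split and normal in $\bG$. It is non-trivial because $\psi\circ z=\zeta_1\psi\ne0$. Hence $z(\bV)=\bV$, and $a\mapsto a\circ z$ is injective on $\mathcal A$. This map preserves every finite-dimensional subrepresentation, so it is also surjective.

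Since $\bV$ embeds in $\Ga^n$, differentiation $\mathcal A\to\Lie(\bV)^*$ is onto. Therefore $z$ acts invertibly on $\Lie(\bV)$, and on each of its $G$-composition factors. If one of these factors had a trivial $G^\circ$-composition factor, then by Clifford's theorem $G^\circ$ would act trivially on it. The formula for $z$ shows that $z$ would then act on it as zero. This proves (b).
\end{proof}

\subsection{Groups without split unipotent normal subgroups}
\begin{prop}\label{qr}
Let $\bG$ be connected, with no non-trivial split unipotent normal subgroup and no non-trivial central split torus. Then $G$ is sealed.
\end{prop}
\begin{proof}
There is an affine normal subgroup scheme $\mathbf A\subset\bG$, possibly not smooth, such that $\bG/\mathbf A$ is an abelian variety \cite[\S9.2, Theorem 1]{BLR}. Let $\bL$ be the identity component of the Zariski closure of $\mathbf A(k)$. It is affine and normal in $\bG$, and $G/L$ is compact by Fact~\ref{closed}. The largest split unipotent normal subgroup of $\bL$ and its largest central split torus are normal in $\bG$. The torus is then central, by rigidity, so both are trivial. It suffices to show that $L$ is sealed.

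Use the notation of Fact~\ref{roots}. Identify the cocharacter lattice of $\bS$ with the cocompact subgroup $\Lambda=\{\lambda(\pi)\}$ of $S$. Then $L=\Omega\Lambda\Omega$ for some compact $\Omega$. Given a continuous homomorphism $f\colon L\to H$, it is thus enough to show that $f(\Lambda)$ is closed.

Put $X=\Lambda\otimes\Q$. The roots span $X^*$, because a subtorus of $\bS$ acting trivially on $\Lie(\bL)$ is central. Let $\Lambda_0=\Lambda\cap\ker f$ and $X_0=\Lambda_0\otimes\Q$. The subspace $X_0$ is invariant under the Weyl group, and we choose an invariant complement $X_1$. If a root $\alpha$ does not vanish on $X_j$, the reflection formula gives $\alpha^\vee\in X_j$.

Suppose that $f(\Lambda)$ is not closed. By Lemma~\ref{bounded} there is a net $\lambda_i\in\Lambda$ with $f(\lambda_i)\to e$ whose $X_1$-components $\lambda_i'$ tend to infinity. Along a subnet, $\langle\alpha,\lambda_i'\rangle\to+\infty$ for some root $\alpha$. Then $\alpha^\vee\in X_1$, so $\alpha$ vanishes on $X_0$ and $\langle\alpha,\lambda_i\rangle\to+\infty$. For $u\in U_\alpha$ we get $\lambda_iu\lambda_i^{-1}\to e$, and hence
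\[f(u)=f(\lambda_i)^{-1}f(\lambda_iu\lambda_i^{-1})f(\lambda_i)\longrightarrow e.\]
So $\ker f$ contains $U_\alpha$, its conjugate $U_{-\alpha}$, and $n_\alpha$. Taking commutators with $n_\alpha$, we find that $\langle\alpha,\lambda\rangle\alpha^\vee\in\Lambda_0$ for all $\lambda\in\Lambda$. Thus $\alpha^\vee\in X_0\cap X_1=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Lemma~\ref{bohr} gives (1)$\Rightarrow$(3), and (2)$\Rightarrow$(3) is clear.

Assume (3). The subgroup $\bU$ is normal in $\bG$. Taking $\bN=\bU$ shows that $\bG^\circ/\bU$ has no non-trivial central split torus. Choose $1=\bN_0\subset\dots\subset\bN_r=\bU$ such that $\bN_{i+1}/\bN_i$ is minimal among the non-trivial split unipotent normal subgroups of $\bG/\bN_i$. Its group of $k$-points is not compact, so by (3) it is not centralized by $\bG^\circ$. The Lie algebras of these quotients are the graded pieces of a filtration of $\Lie(\bU)$. Hence Lemma~\ref{minnormal}(b) gives (4).

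Assume (4). We show that $G^\circ$ is sealed. This implies (1), since $G^\circ$ has finite index, and it implies (2) by Lemma~\ref{bohr}. So let $\bG$ be connected, and argue by induction on $\dim\bU$. The case $\bU=1$ is Proposition~\ref{qr}.

Otherwise let $\bV\subset\bU$ be a minimal non-trivial split unipotent normal subgroup. It is not central, by (4). Take $\psi\colon\bV\to E$ as in Lemma~\ref{minnormal}(a), and let $C=V\cap\ker\psi$. By Fact~\ref{closed}, $\psi$ identifies $V/C$ with a closed $G$-invariant subgroup $M$ of $E$.

Let $f\colon G\to H$ be continuous with dense image. The group $f(C)$ is compact and normal in $H$, and $G$ acts on $H/f(C)$ by conjugation through $f$. By Proposition~\ref{linear}, the induced map $M\to H/f(C)$ has closed image. So $f(V)$ is closed, and hence normal, in $H$. The group $\bG/\bV$ satisfies (4), and its group of $k$-points is $G/V$. By induction the map $G/V\to H/f(V)$ has closed image, so it is onto. Therefore $f$ is onto. \qed

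\section{Closures of homomorphic images}\label{closure}

\begin{proof}[Proof of Theorem~\ref{C}]
For injective $f$, the formula follows from Proposition~\ref{key} and Lemma~\ref{bounded}. Let $k$ have characteristic zero, and put $N=\ker f$. By Fact~\ref{unip}(b) and induction on the dimension, we may assume that
\begin{equation}\label{nounip}
\text{$N$ does not contain the $k$-points of a non-trivial unipotent normal subgroup of $\bG$.}
\end{equation}

By a \emph{curve} we mean a morphism $\gamma\colon\A^1\to\mathcal D\bG$ with $\gamma(0)=e$ and $\gamma(k)\subset N$. Curves are stable under pointwise products, inverses and conjugation by $G$. Their images generate a connected affine normal subgroup $\bM$. For suitable curves $\gamma_1,\dots,\gamma_r$, the product map $\A^r\to\bM$ is dominant \cite[Proposition 2.2]{Bo}. In characteristic zero it is then smooth at some $k$-point, so $N\cap M$ is open in $M$.

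Write a Levi decomposition $\bM=\bL\ltimes\bR$. Morphisms from $\A^1$ to a torus are constant, so $\bL$ is semisimple. The open normal subgroup $N\cap L$ of $L$ contains every element that is contracted to $e$ by conjugation. In particular it contains the $k$-points of the unipotent radicals of parabolic subgroups. These generate a cocompact subgroup \cite[I.2.3]{Mar}, so $N\cap L$ has finite index $m$ in $L$.

We claim that every curve with values in $\bR$ is constant. Otherwise, taking repeated commutators with elements of $R$, we get a non-constant curve with values in the vector group $Z(\bR)$. Write it as $\sum_{j=1}^\nu t^jv_j$ with $v_\nu\neq0$. Its $\nu$-th finite difference with steps $s,1,\dots,1$ is $\nu!\,s\,v_\nu$. So $kv_\nu\subset N$, and the span of the $G$-conjugates of $v_\nu$ contradicts \eqref{nounip}.

Applying the claim to $[\gamma,u]$ for curves $\gamma$ and $u\in R$, we see that $\bR$ is central in $\bM$. Thus $\bM=\bL\times\bR$. Decompose a curve accordingly as $\gamma=\gamma_L\gamma_R$. Then $\gamma_R^m=\gamma_L^{-m}\gamma^m$ is a curve with values in $\bR$, so $\gamma_R$ is constant. Hence $\bM=\bL$ is semisimple, and $f(M)$ is finite.

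Let $\bC$ be the identity component of the centralizer of $\bM$ in $\bG$. The connected group $\bG$ acts on $\bM$ by inner automorphisms, so $\bM\times\bC\to\bG$ is an isogeny. In particular $Z(C)\subset Z(G)$. By the finiteness of the Galois cohomology of the kernel \cite[III.4]{Se}, $MC$ has finite index in $G$. So $f(C)$ has finite index in $f(G)$.

A curve with values in $\bC$ has values in the finite group $\bM\cap\bC$, and is constant. Therefore $f|_C$ satisfies Proposition~\ref{key}(a), and Lemma~\ref{bounded} gives
\[H=f(G)\,\overline{f(C)}=f(G)\,\overline{f(Z(C))}\subset f(G)\,\overline{Z(f(G))}.\]
This proves the formula. Its two stated consequences follow because $\overline{Z(f(G))}$ is central in $H$.

Finally, let $Q$ be a quotient of $G$ with compact center. By the formula, every injective continuous homomorphism of $Q$ has closed image. For a Polish group this is equivalent to minimality \cite[\S4.2]{BL}. The converse is Lemma~\ref{bohr}.
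\end{proof}

\section{Counterexamples in positive characteristic}\label{pos}
Let $k=\F_q((t))$ have characteristic $p$. Each $x\in k$ is uniquely of the form $\sum_{i=0}^{p-1}t^ix_i^p$. The Cartier operator $\kappa(x)=x_0$ is additive and satisfies $\kappa(a^px)=a\kappa(x)$. Consider the well-known group
\[\bW=\Big\{(x_0,\dots,x_{p-1})\in\Ga^p:\ x_0=\sum_{i=0}^{p-1}t^ix_i^p\Big\}.\]
Over $\bar k$ it is isomorphic to $\Ga^{p-1}$, so it is smooth and connected, and $W$ is infinite. The terms of the sum have distinct valuations modulo $p$, so $|x_0|=\max_i|t^ix_i^p|\ge|x_0|^p$ on $W$. Hence $W$ is compact. We identify $W$, through $x_0$, with $\{w\in k:\kappa(w)=w\}$.

\begin{example}\label{ex}
The compact group $W$ is sealed, although $\bW$ acts trivially on its Lie algebra, and $x_1\colon\bW\to\Ga$ is a surjection with smooth kernel. So it is essential in Theorem~\ref{B} to consider only split unipotent subgroups.

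Next let $\bG=\mathrm{SL}_p\ltimes\mathfrak{pgl}_p$, where $\mathfrak{pgl}_p$ is the space of matrices modulo scalars. The Levi subgroup has finite center. It has no non-zero invariant vector in $\mathfrak{pgl}_p$: if $X$ is invariant modulo scalars, then $g\mapsto gXg^{-1}-X$ is a homomorphism $\mathrm{SL}_p\to\Ga$, so it vanishes and $X$ is scalar. Nevertheless the trace maps $G$ onto $k$, so $G$ is not sealed.
\end{example}

\begin{lemma}\label{chain}
There is a sequence $v_n\to0$ in $k$ such that, for every $n$, the compact group $L_n=v_1W+\dots+v_nW$ has infinite index in $L_{n+1}$.
\end{lemma}
\begin{proof}
We construct the $v_n$ together with additive maps $D_n\colon k\to k$ and additive polynomials $P_n$ with non-zero linear term, such that
\[D_n(vw)=\kappa^n(P_n(v)w)\quad(v\in k,\ w\in W),\qquad P_n(v_1)=\dots=P_n(v_n)=0.\]
Start with $D_0=\mathrm{id}$ and $P_0(v)=v$. Given $D_n$ and $P_n$, the inverse function theorem provides $v_{n+1}$ with $|v_{n+1}|<1/(n+1)$ and $P_n(v_{n+1})=u^{p^n}$ for some $u\ne0$. Then $D_n(L_n)=0$, while $D_n(v_{n+1}w)=uw$ for $w\in W$. As $W$ is infinite, so is $L_{n+1}/L_n$.

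Put $T=u^{-p^n}P_n$, and define
\[P_{n+1}=T-T^p,\qquad D_{n+1}(x)=(\kappa-\mathrm{id})(u^{-1}D_n(x)).\]
Since $T(v_i)\in\{0,1\}$ for $i\le n+1$, the polynomial $P_{n+1}$ vanishes at these points. Using $w=\kappa(w)$ we get
\[u^{-1}D_n(vw)=\kappa^n(T(v)w)=\kappa^{n+1}(T(v)^pw).\]
Hence $D_{n+1}(vw)=\kappa^{n+1}(T(v)w)-\kappa^{n+1}(T(v)^pw)=\kappa^{n+1}(P_{n+1}(v)w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Fix a non-trivial continuous additive map $\chi\colon k\to\F_p$. The pairing $\chi(ax)$ identifies $k$ with its Pontryagin dual. The annihilator $B_n$ of $L_n$ is an open subgroup of $k$, and $B_n/B_{n+1}$ is infinite by Lemma~\ref{chain}. The group $B=\bigcap_nB_n$ is open too, because $\bigcup_nL_n$ is bounded. Let
\[A=\varprojlim k/B_n,\qquad Y=\F_p^{\mathbb N}.\]
The group $A$ is Polish and uncountable. The natural map $j\colon k\to A$ has kernel $B$ and countable dense image.

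Define $\eta\colon k\to Y$ by $\eta(b)=(\chi(v_nb))_n$. Since $v_n\to0$, its values have finite support. For $w\in W$, the $n$-th coordinate of $\eta(wa)$ depends only on $w$ and on $a$ modulo $B_n$. So $(w,a)\mapsto\eta(wa)$ induces a continuous bi-additive map $\beta=(\beta_n)\colon W\times A\to Y$. Put
\begin{align*}
\bG&=\bW\ltimes\Ga^2,&w\cdot(a,b)&=(a,\,b+x_0(w)a),\\
H&=W\ltimes(A\times Y),&w\cdot(a,y)&=(a,\,y+\beta(w,a)).
\end{align*}
Then $f(w,a,b)=(w,j(a),\eta(b))$ is a continuous homomorphism $G\to H$, and $A\subset\overline{f(G)}$.

(1) Suppose that $A$ normalizes $f(G)$. For $a\in A$, the commutators of $W$ with $a$ form the compact group $\beta(W,a)$, which then lies in $f(G)\cap Y=\eta(k)$. Being countable, this compact group is finite, and its elements have finite support. Hence $A$ is the union of the closed subgroups
\[A_m=\{a\in A:\beta_n(W,a)=0\text{ for all }n>m\}.\]
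By Baire's theorem some $A_m$ is open, so it contains $j(B_n)$ for some $n\ge m$. Then $B_n$ annihilates $v_{n+1}W$. This gives $B_n=B_{n+1}$, a contradiction.

(2) Let $\bG'=\bG\times\Ga$, and define a continuous surjection $\sigma\colon k\to Y$ by $\sigma(\sum c_nt^n)=(\mathrm{Tr}_{\F_q/\F_p}c_n)_{n\ge1}$. As $Y$ is central in $H$, the map $f'(g,c)=f(g)\sigma(c)$ is a homomorphism. By the open mapping theorem,
\[Q=G'/\ker f'\cong W\ltimes(k/B\times Y).\]
If $a\notin B$, then $\eta(wa)\ne0$ for some $w\in W$. So the center of $Q$ lies in $W\times Y$, and is compact. But $Q$ is locally compact, and it injects continuously onto a proper dense subgroup of $H$. Hence $Q$ is not minimal.
\end{proof}

\begin{remark}\label{centric}
The group $H$ has a basis of identity neighborhoods consisting of open subgroups. It therefore has a faithful continuous unitary representation $\rho$, on the sum of the $\ell^2$-spaces of the corresponding coset spaces. The weak operator closure of $\rho(f(G))$ is a compact semitopological semigroup containing $\rho(A)$. By (1) it contains an element $s$ with $s\,\rho(f(G))\neq\rho(f(G))\,s$. Thus $G$ is not compactification-centric, and the assumption on the characteristic in \cite[Theorem B]{Le} is necessary.
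\end{remark}

\end{document}
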